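\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\uu}{\mathfrak{u}}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\br}{br}

\title{Khovanov Homology, Tangle Replacements and Large Torsion Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

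\begin{document}

\begin{abstract}
Iltgen, Lewark and Marino proved that their invariant $\lambda$ from Khovanov homology bounds the proper rational unknotting number from below, and that it is unbounded. We strengthen both results. First, we extend the bound from rational tangles to trivial tangles with any number of strings, with sharp constants. Second, for every $n$ we construct a knot whose unknotting number is $n$ and whose torsion order over every field is also $n$. This proves their conjecture that the Alishahi--Dowlin invariant is unbounded. In particular, Lee's spectral sequence can collapse arbitrarily late.
\end{abstract}
\maketitle

\section{Introduction}

Over a field $\F$, Khovanov homology deforms to a theory whose values are modules over a polynomial ring $\F[G]$. The largest order $\uu_\F(K)$ of a $G$-torsion element in the homology of a knot $K$ is a lower bound for the unknotting number $u(K)$, as Alishahi \cite{Ali} and Alishahi--Dowlin \cite{AD} discovered for $\F_2$ and $\Q$. Working over $\Z[G]$, Iltgen, Lewark and Marino \cite{ILM} defined a larger invariant $\lambda$. They proved that $\lambda$ is at most the proper rational unknotting number $u_q$, and that it takes every non-negative integer value. Lewark, Marino and Zibrowius \cite{LMZ} later proved the same bound for a graded refinement of $\lambda$. Thus
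\begin{equation}\label{eq:chain}
\uu_\F(K)\leq\lambda(K)\leq u_q(K)\leq u(K).
\end{equation}

The purpose of this article is to improve both theorems of \cite{ILM}. We state the results first and explain the notation afterwards.

\begin{theorem}\label{thm:replace}
Let $K$ and $J$ be knots related by an $n$-string replacement with link $L$. Then
\[
\lambda_\F(K,J)\leq n-1\ \text{ for every field }\F,
\qquad\text{and}\qquad
\lambda(K,J)\leq n-1+w(L).
\]
The correction term $w(L)$ vanishes if $L$ has a connected diagram that is alternating, positive or negative. For every $n$, there is a replacement with $w(L)=0$ for which all of these inequalities are equalities.
\end{theorem}

\begin{theorem}\label{thm:high}
For every $n\geq0$, there is a knot $K_n$ such that, for every field $\F$,
\[
\uu_\F(K_n)=\lambda(K_n)=u_q(K_n)=u(K_n)=n.
\]
\end{theorem}

\begin{dfn}\label{dfn:replace}
A tangle is a \emph{trivial $n$-string tangle} if, together with its ball, it is homeomorphic to $(D^2,n\text{ points})\times[0,1]$. Two oriented knots are related by an \emph{$n$-string replacement} if, after isotopy, they agree outside a ball, orientations included, and meet the ball in trivial $n$-string tangles $T$ and $T'$. The \emph{link of the replacement} is the union $L$ of $T'$ with the reversed mirror image of $T$. Any of the $2n$ end points may serve as the base point of $L$.
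\end{dfn}

The tangles $T$ and $T'$ need not connect the end points in the same way. If they do and $n=2$, the replacement is a \emph{proper rational replacement}, and $u_q(K,J)$ is the least number of those needed to turn $K$ into $J$. The link of a non-trivial rational replacement is non-split and alternating. So the case $n=2$ of Theorem~\ref{thm:replace} contains \cite[Theorem~1.1]{ILM} and \cite[Theorem~1.2]{LMZ}.

\subsection{The invariants}
Let $\Bbbk$ be $\Z$ or a field. For a link $L$ with a base point, $C(L;\Bbbk)$ denotes the reduced Khovanov complex over $\Bbbk[G]$ of the Frobenius algebra $\Bbbk[G][X]/(X^2+GX)$. The \emph{torsion order} $\uu_\F(K)$ is the least $k\geq0$ such that $G^k$ kills the torsion in the homology of $C(K;\F)$. Then $\uu_\Q$ is the invariant $\uu_X$ of \cite{AD}, and $\uu_{\F_2}$ is the invariant $\uu_h$ of \cite{Ali}; see \cite[Section~3.4]{ILM}.

\begin{dfn}
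For knots $K$ and $J$, let $\lambda_\Bbbk(K,J)$ be the least $k\geq0$ for which there are chain maps $C(K;\Bbbk)\rightleftarrows C(J;\Bbbk)$ whose two composites are both homotopic to multiplication by $G^k$. The maps must preserve the homological degree and be homogeneous for the quantum degree. We write $\lambda=\lambda_\Z$, and we omit $J$ from all distances when it is the unknot.
\end{dfn}

This $\lambda$ is the graded invariant of \cite{LMZ}. The unknot has torsion-free homology, so $\uu_\F(K)\leq\lambda_\F(K)\leq\lambda(K)$. The ungraded invariant of \cite{ILM} also lies between $\uu_\F$ and $\lambda$, so our theorems hold for it too. The number $w(L)$ measures the spread of quantum degrees of $C(L;\Z)$ in homological degree zero; see Definition~\ref{dfn:w}.

\subsection{Distances smaller than $u_q$}
Consider sequences of $n_i$-string replacements with links $L_i$ that lead from $K$ to $J$ through knots. Let $u_t(K,J)$ be the minimum of $\sum(n_i-1)$ over all such sequences, and let $\hat u_t(K,J)$ be the minimum of $\sum(n_i-1+w(L_i))$. Since $\lambda_\Bbbk$ satisfies the triangle inequality, Theorem~\ref{thm:replace} gives the following.

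\begin{corollary}
For all knots $K,J$ and all fields $\F$,
\[
\lambda(K,J)\leq\hat u_t(K,J)\leq u_q(K,J)
\quad\text{and}\quad
\lambda_\F(K,J)\leq u_t(K,J)\leq\hat u_t(K,J).
\]
\end{corollary}

The gain can be arbitrarily large: the torus knot $T_{3,6k+1}$ has $\hat u_t\leq2$ and $u_q\geq k$ (Example~\ref{ex:gap}). Moreover $u_t(K)\leq\br(K)-1$, where $\br$ is the bridge index, because any set of crossing changes in a plat diagram is a single replacement. We leave the following open.

\begin{question}
Can the term $w(L)$ be dropped? In particular, is $\lambda(K)\leq\br(K)-1$ for all knots $K$?
\end{question}

\subsection{Spectral sequences}
The unboundedness of $\uu_X$ was conjectured in the introduction of \cite{ILM}. Theorem~\ref{thm:high} proves this conjecture, with the following consequence.

\begin{corollary}\label{cor:ss}
For $n\geq1$, Lee's spectral sequence of $K_n$ over $\Q$ has a non-zero differential of bidegree $(1,4\lceil n/2\rceil)$. The Bar-Natan spectral sequence of $K_n$ over any field has a non-zero differential of bidegree $(1,2n)$.
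\end{corollary}

Alishahi and Dowlin proved that Lee's spectral sequence has no differentials beyond bidegree $(1,4)$ when $u(K)\leq2$. The knot $K_3$ shows that $2$ cannot be replaced by $3$.

\subsection{Relation to earlier work}
The largest torsion orders over fields that we know of in the literature come from computer calculations. Manolescu and Marengon \cite{MM} found a knot with $\uu_\Q\geq3$, and Sch\"utz \cite{Sch} found an example of torsion order $4$. The knots with large $\lambda$ in \cite{ILM} are connected sums. That method is unavailable over a field, where $\uu_\F(K\#J)=\max(\uu_\F(K),\uu_\F(J))$.

Our knots $K_n$ are explicit plat closures with $192n^2+4n$ crossings, and the proof uses no computer. Like the example of \cite{MM}, they come from the unknot by inserting full twists. Two known ideas guided the construction, although neither is used in the proof. The first is that, in an extreme homological degree, twisting produces skein modules of surfaces \cite{AF,Roz,HRW}. The second, from knot Floer homology, is that the difference between the classes of two surfaces is a torsion element whose order is governed by stabilizations \cite{JZ,Gut}.

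The closest precedent for Theorem~\ref{thm:replace} with $n>2$ is Eftekhary's bound \cite{Eft} for the same replacements in knot Floer homology over $\F_2$. It extends the bridge index bound of Juh\'asz, Miller and Zemke \cite{JMZ}, whose cobordism argument Zhuang \cite{Zhu} adapted to Lee homology. As in \cite{Eft}, our maps come from classes in the homology of $L$ and of its mirror image. We find these classes by dividing Lee's cycle by powers of $G$, an operation studied by Sano \cite{San}. For $n=2$, this gives a proof that does not need the complexes of rational tangles computed in \cite{ILM,LMZ}.

\subsection{Organization of the article}
Section~\ref{sec:background} recalls the tools from Khovanov homology. Section~\ref{sec:lee} treats Lee's cycle and the number $w$. Theorem~\ref{thm:high} is proved in Section~\ref{sec:high}, which is independent of Section~\ref{sec:lee}. Theorem~\ref{thm:replace} is proved in Section~\ref{sec:replace}.

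\section{Khovanov complexes of links and tangles}\label{sec:background}

\subsection{Links}
Put $R=\Bbbk[G]$ and $A=R[X]/(X^2+GX)$, where $G$ and $X$ have quantum degree $-2$. The counit and comultiplication are
\[
\epsilon(1)=0,\quad\epsilon(X)=1,\quad
\Delta(1)=1\otimes X+X\otimes1+G\,1\otimes1,\quad\Delta(X)=X\otimes X.
\]
Let $D$ be a crossingless link diagram with $|D|$ circles and a base point. The circle through the base point is called \emph{marked}. Let $V(D)$ be the tensor product of $A/(X)=R$ for the marked circle and one copy of $A$ for every other circle. Applying $V$ to the cube of resolutions of a diagram of $L$ gives $C(L;\Bbbk)$. The differential raises the homological degree.

For a knot $K$ and a field $\F$, the complex $C(K;\F)$ is homotopy equivalent to the sum of one copy of $\F[G]$ and finitely many complexes
\begin{equation}\label{eq:knight}
\F[G]\xrightarrow{\ G^k\ }\F[G],\qquad k\geq1,
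\end{equation}
all with degree shifts \cite[Sections~2.6 and~3.3]{ILM}. So its homology has rank one, and $\uu_\F(K)$ is the largest $k$ that occurs, or zero if none does.

\subsection{Tangles}
Let $\Cob(2n)$ be Bar-Natan's category of dotted cobordisms for the algebra $A$ \cite{BN1}. Its objects are sums of shifted crossingless diagrams with $2n$ end points. Its morphisms are matrices of $R$-linear combinations of dotted cobordisms, subject to the following relations. A sphere equals $0$, a sphere with one dot equals $1$, and two dots equal $-G$ times one dot. A neck may be cut according to the formula for $\Delta(1)$, with $X$ standing for a dot. A saddle has quantum degree $-1$.

A tangle diagram $T$ has a complex $[T]$ over $\Cob(2n)$. It is invariant up to homotopy equivalence, and gluing diagrams in the plane corresponds to tensoring complexes \cite{BN1}. We simplify complexes by delooping and Gaussian elimination \cite{BN2}.

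A \emph{matching} is a crossingless diagram without circles. We draw it below a horizontal line carrying the end points $1,\dots,2n$. Its reflection in that line is written $\bar x$. Products of diagrams are formed by stacking, with the rightmost factor at the bottom. By neck cutting, the morphisms from a matching $x$ to a crossingless diagram $y$ form the module $A^{\otimes|\bar xy|}$. A basis is given by the unions of disks with at most one dot each.

A point $p$ on an edge of $T$ defines a chain map $X_p\colon[T]\to[T]$, which places a dot at $p$. The operators $X_1,\dots,X_{2n}$ at the end points commute with all morphisms. The following lemma is standard; compare \cite{Ali,AD}.

\begin{lemma}\label{lem:slide}
If $p$ and $q$ lie on the same strand, immediately before and after a crossing, then $X_p\simeq-G-X_q$.
\end{lemma}

\begin{proof}
The complex of the crossing is the cone of a saddle. Take the reversed saddle as a homotopy. On either resolution, the composite of the two saddles is a tube between the two arcs. One arc contains $p$ and the other contains $q$, so cutting the neck gives $X_p+X_q+G$.
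\end{proof}

\subsection{Duality}
Let $\Cob^\bullet(2n)$ be the quotient of $\Cob(2n)$ by the relation $X_1=0$, and take the first end point as base point. In this category, $\Hom(a,y)=V(\bar ay)$ for a matching $a$. Hence
\begin{equation}\label{eq:hom}
\Hom(a,[T])=C(\bar aT;\Bbbk)
\end{equation}
up to a quantum shift, whenever the orientation of $T$ extends to $\bar aT$. The ring $\End(a)=A^{\otimes(n-1)}$ is generated by the $X_i$. Define $\tr=\epsilon^{\otimes(n-1)}\colon\End(a)\to R$. The next lemma is the reduced form of the usual duality for arc algebras \cite{Kho}.

\begin{lemma}\label{lem:dual}
Let $\gamma\colon\Hom(a,[T])\to R$ be a homogeneous chain map, where $R$ lies in homological degree zero. Then there is a homogeneous chain map $g\colon[T]\to a$ over $\Cob^\bullet(2n)$ such that $\gamma(x)=\tr(g\circ x)$ for all $x$.
\end{lemma}

\begin{proof}
Let $y$ be crossingless and $k=|\bar ay|$. Both $\Hom(a,y)$ and $\Hom(y,a)$ are identified with $A^{\otimes(k-1)}$. Let $x$ and $g$ be basis elements of these modules. To compute $\tr(g\circ x)$, cap off the $n-1$ unmarked boundary circles of $g\circ x$. The marked circle of $\bar ay$ yields an undotted disk. Every other circle of $\bar ay$ yields a sphere, which carries the dots of the corresponding disks of $x$ and $g$.

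So $(g,x)\mapsto\tr(g\circ x)$ is a tensor power of the Frobenius form of $A$, and is a perfect pairing. Therefore $\gamma=\tr(g\circ-)$ for a unique $g\colon[T]^0\to a$, which is homogeneous. Since $\gamma$ vanishes on boundaries, perfectness gives $g\circ d=0$.
\end{proof}

\section{Divisibility of Lee's cycle}\label{sec:lee}

\subsection{The correction term}
\begin{dfn}\label{dfn:w}
Let $L$ be an oriented link with a base point. Consider the complexes $C'$ of finitely generated graded free $\Z[G]$-modules that are homotopy equivalent to $C(L;\Z)$. Let $w(L)$ be the least $w\geq0$ such that, for some such $C'$, the module in homological degree zero has a homogeneous basis whose quantum degrees differ pairwise by at most $2w$.
\end{dfn}

\begin{lemma}\label{lem:w}
If $L$ has a connected diagram that is alternating, positive or negative, then $w(L)=0$.
\end{lemma}

\begin{proof}
In the alternating case, the reduced integral Khovanov homology of $L$ is free, and in each homological degree it is supported in one quantum degree \cite{Lee,MO}. It is the homology of $C(L;\Z)/(G)$. Put the differential of this quotient into Smith normal form. All non-zero entries are $1$. By homogeneity they lift to entries $1$ in $C(L;\Z)$, where we cancel them, as in \cite[Section~3.5]{ILM}. The remaining generators have the bidegrees of reduced Khovanov homology, so $w(L)=0$.

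For a negative diagram, the top chain module $C^0$ belongs to the oriented resolution. The boundaries in $C^0$ form the ideal generated by the elements $X_p+X_q+G$, where $p$ and $q$ lie on Seifert circles joined by a crossing. The Seifert graph is connected and bipartite, so the quotient by this ideal is $\Z[G]$. Thus the boundaries are a graded direct summand of $C^0$. They split off as part of a contractible complex, leaving one generator in degree zero. The positive case follows because mirroring dualizes the complex.
\end{proof}

\subsection{A cycle and a functional}
Take an oriented link diagram with a base point. Color its regions like a checkerboard, with black to the left of the base point. For a point $p$ on an edge, put
\[
\chi(p)=\begin{cases}0&\text{if the region to the left of $p$ is black,}\\-G&\text{otherwise.}\end{cases}
\]
The value of $\chi$ switches whenever $p$ passes through a crossing. So Lemma~\ref{lem:slide} shows that
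\begin{equation}\label{eq:knotdots}
X_p\simeq\chi(p)\quad\text{on the reduced complex of a knot diagram.}
\end{equation}

For $v\in\{0,-G\}$, let $\ev_v\colon A\to R$ be the algebra map $X\mapsto v$. Put $\omega_0=X+G$ and $\omega_{-G}=X$. Direct calculation gives, for all $y\in A$,
\begin{equation}\label{eq:omega}
\omega_0\omega_{-G}=0,\qquad
(\ev_0\otimes\ev_{-G})\circ\Delta=0,\qquad
\ev_v(\omega_v)=\pm G,\qquad
\epsilon(\omega_vy)=\ev_v(y).
\end{equation}

\begin{prop}\label{prop:lee}
Let $C=C(L;\Bbbk)$ be the complex of an oriented link diagram. There are a homogeneous cycle $f\in C^0$ and a homogeneous chain map $\gamma\colon C\to R$ such that
\begin{enumerate}
\item[(i)] $\gamma(X_px)=\chi(p)\gamma(x)$ for all points $p$ and all cycles $x$;
\item[(ii)] $\gamma(f)=G^k$, where $k=0$ if $\Bbbk$ is a field and $k\leq w(L)$ if $\Bbbk=\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $\chi$ is constant on each Seifert circle, and it takes different values on the two circles at any crossing. In the summand of the oriented resolution, let $\zeta$ be the tensor product of the elements $\omega_{\chi(c)}$ over the unmarked Seifert circles $c$. This is the reduced form of Lee's cycle \cite{Lee}. Let $\gamma_0\colon C\to R$ be the tensor product of the maps $\ev_{\chi(c)}$ on this summand, and zero on all others.

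Every edge of the cube leaving the oriented resolution merges two circles with different values of $\chi$. Every edge entering it splits a circle into two such circles. By \eqref{eq:omega}, and because $\omega_{-G}=X$ vanishes on the marked circle, $\zeta$ is a cycle and $\gamma_0$ is a chain map. Moreover, $\gamma_0$ satisfies (i), and $\gamma_0(\zeta)$ is a power of $G$ up to sign.

Suppose that $\Bbbk$ is a field, and let $Z\subset C^0$ be the module of cycles. Then $\gamma_0(Z)$ is a non-zero homogeneous ideal $(G^j)$. The quotient $C^0/Z$ embeds in $C^1$, so it is free, and $Z$ is a graded direct summand of $C^0$. Let $\gamma$ be $G^{-j}\gamma_0$ on $Z$ and zero on a graded complement. It vanishes on boundaries, satisfies (i), and sends some homogeneous cycle $f$ to $1$.

Now suppose that $\Bbbk=\Z$. Choose $C'$ realizing $w(L)$, and homotopy inverse equivalences $\iota\colon C'\to C$ and $\pi\colon C\to C'$. We have $\gamma_0\iota(\pi\zeta)=\gamma_0(\zeta)\neq0$. So we may write
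\[
\pi\zeta=G^if',\qquad\gamma_0\iota=G^j\gamma',
\]
where the cycle $f'$ and the chain map $\gamma'$ are homogeneous and not divisible by $G$. Then $\gamma'(f')=\pm G^k$ for some $k\geq0$.

As $f'$ is not divisible by $G$, it has the quantum degree of some basis element in homological degree zero. As $\gamma'$ is not divisible by $G$, it sends some such basis element $e$ to a non-zero integer. Hence $2k=\deg e-\deg f'\leq2w(L)$. Put $\gamma=\gamma'\pi$ and $f=\pm\iota f'$, with the sign that gives $\gamma(f)=G^k$. On cycles, $G^j\gamma=\gamma_0$, which implies (i).
\end{proof}

\section{Knots with large torsion order}\label{sec:high}

We will find torsion in the top homological degree of a simplified complex. The homology there is a cokernel, so only the last differential is needed.

\subsection{The complexes of two twists}
Let $\sigma_i$ be the braid generators and $e_i$ the Temperley--Lieb diagrams. We normalize $[\sigma_i]$ to be the saddle $1\to e_i\{1\}$ in homological degrees $0$ and $1$, where braces denote the quantum shift. Other orientations only cause overall shifts. All saddles are denoted by $S$. The complexes below are well known (compare \cite{CK}). We include a proof because the signs matter.

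\begin{lemma}\label{lem:twists}
The following hold over $\Z[G]$, and hence over every $\Bbbk[G]$.
\begin{enumerate}
\item[(i)] The complex $[\sigma_1^2]$ is homotopy equivalent to $1\to e_1\{1\}\to e_1\{3\}$, where the last map is the difference of the dots on the two arcs.
\item[(ii)] The complex $[(\sigma_1\sigma_2)^3]$ is homotopy equivalent to a complex in degrees $0,\dots,4$ whose last differential is
\[
(e_1e_2\oplus e_2e_1)\{4\}
\xrightarrow{\left(\begin{smallmatrix}S&S\\-S&-S\end{smallmatrix}\right)}
(e_1\oplus e_2)\{5\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), deloop the circle in $e_1e_1$ and cancel one pair of copies of $e_1$.

For (ii), let $\delta=\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$, so that $(\sigma_1\sigma_2)^3=\delta^2$. In the cube of $\sigma_1\sigma_2\sigma_1$, deloop $e_1e_1$. Cancel the two resulting summands against one copy of $e_1$ in degree $1$ and against $e_1e_2e_1=e_1$ in degree $3$. This leaves
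\begin{equation}\label{eq:half}
[\delta]\simeq\bigl(1\to(e_1\oplus e_2)\{1\}\to(e_1e_2\oplus e_2e_1)\{2\}\bigr),
\end{equation}
and all four entries of the last map are $\pm S$.

Let $\{i,j\}=\{1,2\}$. A first and a second Reidemeister move give
\begin{equation}\label{eq:deltae}
[\delta e_i]\simeq e_je_i\{3\},\qquad[\delta e_ie_j]\simeq e_j\{3\},
\end{equation}
with both right-hand sides in homological degree $2$. Stack $\delta$ onto each term of \eqref{eq:half}, and simplify the resulting complexes by \eqref{eq:half} and \eqref{eq:deltae}. We obtain a complex equivalent to $[\delta^2]$. The term $1$ contributes only to degrees $0,1,2$, and the objects in degrees $3$ and $4$ are the ones claimed.

Up to sign, the map between them is the image of the last map of \eqref{eq:half} under stacking with $\delta$. Stacking with $\delta$ is an equivalence of the homotopy category that preserves degrees of morphisms. The morphisms of degree $-1$ between $e_k$ and $e_ie_j$, in either direction, form the group $\Z S$. So the last differential is $MS$ for a $2\times2$ matrix $M$ with entries $\pm1$.

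To find the rank of $M$, close the braid to get $T_{3,3}$, and take unreduced homology over the field $\Q(G)$. The closure of $e_ie_j$ has one circle and that of $e_i$ has two. The last differential becomes $M\otimes\Delta\colon A^2\to(A\otimes A)^2$, whose cokernel has dimension $8-2\operatorname{rank}M$. By Lee's theorem \cite{Lee}, the homology has one generator for each orientation of $T_{3,3}$, in the degree given by its number of negative crossings. Six orientations have four negative crossings. Hence $M$ has rank one, and changing the signs of summands brings it into the stated form.
\end{proof}

\subsection{The knots $K_n$}
Let $K_0$ be the unknot. Fix $n\geq1$, and consider two matchings of $4n+2$ points:
\begin{align*}
a&=\{(1,2),(3,4),\dots,(4n+1,4n+2)\},\\
b&=\{(2,3),(4,5),\dots,(4n,4n+1)\}\cup\{(1,4n+2)\}.
\end{align*}
Let $\tau_i=(\sigma_i\sigma_{i+1})^3$ be the full twist on the strands $i,i+1,i+2$.

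\begin{dfn}
Put $\beta=(\tau_1\tau_2\cdots\tau_{4n})^{8n}$ and
\[
K_n=\bar b\;(\sigma_1^2\sigma_3^2\cdots\sigma_{2n-1}^2)\;\beta\;(\sigma_2^2\sigma_4^2\cdots\sigma_{2n}^2)\;a.
\]
\end{dfn}

The braid is pure and $\bar ba$ is a single circle, so $K_n$ is a knot. We call the $2n$ displayed factors $\sigma_i^2$ \emph{clasps}, and the $m=32n^2$ factors $\tau_i$ of $\beta$ \emph{boxes}. The boxes are numbered from bottom to top. They form $8n$ \emph{rounds} $\tau_1\cdots\tau_{4n}$.

\begin{lemma}\label{lem:unknot}
The tangle $\beta a$ is isotopic to $a$. Removing the $n$ lower clasps from $K_n$ gives the unknot, so $u(K_n)\leq n$.
\end{lemma}

\begin{proof}
Among any three consecutive points, two adjacent ones are joined by an arc of $a$. This arc can be pulled through the full twist, so $\tau_ia$ is isotopic to $a$ for all $i$. For odd $i$, the tangle $\sigma_i^2a$ is also isotopic to $a$. Without the lower clasps, the diagram therefore reduces to $\bar ba$. Each clasp is removed by one crossing change.
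\end{proof}

\subsection{Counting circles}
Replacing each clasp $\sigma_i^2$ by $e_i$ turns the diagram of $K_n$ into $\overline{c'}\beta c$, where $c=e_2e_4\cdots e_{2n}a$ and $c'=e_1e_3\cdots e_{2n-1}b$. These are the matchings
\begin{align*}
c&=\{(1,2n+2)\}\cup\{(2i,2i+1)\}_{1\leq i\leq n}\cup\{(2i+1,2i+2)\}_{n<i\leq2n},\\
c'&=\{(2n+1,4n+2)\}\cup\{(2i-1,2i)\}_{1\leq i\leq n}\cup\{(2i,2i+1)\}_{n<i\leq2n}.
\end{align*}
For matchings $x,y$, put $\rho(x,y)=2n+1-|\bar yx|$. This is symmetric and non-negative, and $\rho(x,x)=0$. Each of $c,c'$ shares $n$ arcs with each of $a,b$, and in each case the other arcs form one circle. Thus
\begin{equation}\label{eq:distances}
\rho(c,a)=\rho(c,b)=\rho(a,c')=\rho(b,c')=n,\qquad\rho(a,b)=2n.
\end{equation}

A \emph{state} $s=(s_1,\dots,s_m)$ chooses, for each box $\tau_i$, one of the letters $e_i$ and $e_{i+1}$. It defines a crossingless diagram $D_s=\overline{c'}s_m\cdots s_1c$. Two states are \emph{adjacent} if they differ in exactly one box. Let $s_{\mathrm{odd}}$ and $s_{\mathrm{even}}$ be the states in which all letters have odd and even index, respectively.

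The \emph{path} of $s$ is the sequence of matchings $x_0=c,x_1,\dots,x_m$, where $x_j$ is $s_jx_{j-1}$ with any circle deleted. If $s_j=e_i$, there are two cases.
\begin{itemize}
\item If $(i,i+1)$ is an arc of $x_{j-1}$, one circle is deleted and $x_j=x_{j-1}$.
\item Otherwise no circle appears, and $x_j$ differs from $x_{j-1}$ by a saddle. We call this step a \emph{move}.
\end{itemize}
A saddle changes the number of circles in the plane by one. So a move changes $\rho(\,\cdot\,,y)$ by one, for every $y$. Define the \emph{length} of $s$ as
\[
\ell(s)=(\text{number of moves})+\rho(x_m,c').
\]
Counting the deleted circles and the circles of $\overline{c'}x_m$ gives
\begin{equation}\label{eq:circles}
|D_s|=m+2n+1-\ell(s).
\end{equation}

The next lemma shows that a chain of adjacent states from $s_{\mathrm{odd}}$ to $s_{\mathrm{even}}$ must lose at least $2n$ circles on the way. This loss is the source of the torsion.

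\begin{lemma}\label{lem:barrier}
Call a state \emph{short} if its length is less than $4n$.
\begin{enumerate}
\item[(i)] The states $s_{\mathrm{odd}}$ and $s_{\mathrm{even}}$ have length $2n$. Their paths visit $a$ and $b$, respectively.
\item[(ii)] Every state has length at least $2n$. The path of a short state visits exactly one of $a$ and $b$.
\item[(iii)] The paths of two adjacent short states visit the same one of $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Letters whose indices have the same parity commute, and $e_i^2$ is $e_i$ with an extra circle. Every round of $s_{\mathrm{odd}}$ contains all $2n+1$ odd letters, whose product is $a\bar a$. So the path reaches $a$, and
\[
|D_{s_{\mathrm{odd}}}|=m-(2n+1)+|\overline{c'}a|+|\bar ac|=m+1.
\]
Every round of $s_{\mathrm{even}}$ contains all $2n$ even letters. Their product sends $a$ to $b$, and hence sends $c$ to $b$ with $n$ extra circles. So the path reaches $b$, and
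\[
|D_{s_{\mathrm{even}}}|=m-2n+n+|\overline{c'}b|=m+1.
\]
Now apply \eqref{eq:circles}.

(ii) Suppose that a path rests at a matching $x$ throughout a round. Then for each $1\leq i\leq4n$, either $(i,i+1)$ or $(i+1,i+2)$ is an arc of $x$. In particular, $x$ contains $(1,2)$ or $(2,3)$. If $x$ contains $(j,j+1)$ with $j<4n$, then the condition for $i=j+1$ forces it to contain $(j+2,j+3)$. We conclude:
\begin{equation}\label{eq:rest}
\parbox{.82\textwidth}{In a round without moves, either the path rests at $a$ and all letters are odd, or it rests at $b$ and all letters are even.}
\end{equation}

A short state has at most $4n-1$ moves, so it has such a round, and its path visits $a$ or $b$. By \eqref{eq:distances}, a path that visits one of them has length at least $n+n$. A path that visits both has length at least $n+2n+n=4n$. This proves (ii).

(iii) At most $2(4n-1)$ rounds contain a move of one of the two states, and the states differ in only one round. Since there are $8n$ rounds, there is a round in which they have the same letters and neither moves. By \eqref{eq:rest}, both paths rest at $a$ there, or both rest at $b$.
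\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}
\begin{prop}\label{prop:lower}
For every field $\F$, we have $\uu_\F(K_n)\geq n$.
\end{prop}

\begin{proof}
Let $R=\F[G]$, and put the base point outside all boxes and clasps. Replace the complex of each box and clasp by the one in Lemma~\ref{lem:twists}. The resulting complex is homotopy equivalent to $C(K_n;\F)$, up to shifts. Its top homology $H$ is the quotient of $\bigoplus_sV(D_s)$ by the following two kinds of elements.
\begin{enumerate}
\item[(R1)] The clasps contribute elements $(X_p-X_q)y$ with $y\in V(D_s)$.
\item[(R2)] Let $s,s'$ be adjacent states that differ in a box $\tau_i$. Let $D$ be obtained from $D_s$ by putting $e_ie_{i+1}$ or $e_{i+1}e_i$ in that box, and let $S\colon D\to D_s$ and $S'\colon D\to D_{s'}$ be the saddles. The box contributes the elements $Sy-S'y$ with $y\in V(D)$.
\end{enumerate}

In (R2), both $|D_s|$ and $|D_{s'}|$ differ from $|D|$ by one. Any two states are joined by a chain of adjacent states, so all $|D_s|$ have the same parity. By \eqref{eq:circles} and Lemma~\ref{lem:barrier},
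\[
h(s)=\tfrac12\bigl(m+1-|D_s|\bigr)=\tfrac12\ell(s)-n
\]
is a non-negative integer. It vanishes on $s_{\mathrm{odd}}$ and $s_{\mathrm{even}}$, and $s$ is short exactly when $h(s)<n$.

For any crossingless diagram $D$, let $\eta\colon V(D)\to R$ be the algebra map that sets $X=0$ on all circles. The formulas for multiplication and $\Delta$ give $\eta\circ S=\eta$ for a merge and $\eta\circ S=G\eta$ for a split. Define
\[
\varphi_s=G^{h(s)}\eta\colon V(D_s)\to R.
\]
These maps kill (R1). In the situation of (R2), we have $\eta(Sy)=G^{(|D_s|-|D|+1)/2}\eta(y)$, and likewise for $s'$. Therefore
\begin{equation}\label{eq:key}
\varphi_s(Sy)=\varphi_{s'}(S'y)=G^k\eta(y),
\quad\text{where}\quad
k=\tfrac12(m+2-|D|)\geq\max(h(s),h(s')).
\end{equation}

By \eqref{eq:key}, the sum of all $\varphi_s$ descends to a map $\varphi\colon H\to R$. Let $z_{\mathrm{odd}},z_{\mathrm{even}}\in H$ be the classes of $1\otimes\dots\otimes1$ in the summands of $s_{\mathrm{odd}}$ and $s_{\mathrm{even}}$. The map $\varphi$ sends both to $1$. Since $K_n$ is a knot, $H$ has rank at most one, so the kernel of $\varphi$ is torsion. Thus
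\[
z=z_{\mathrm{odd}}-z_{\mathrm{even}}
\]
is a torsion class.

Let $\mathcal P$ be the set of short states whose paths visit $a$. Define
\[
\psi\colon\bigoplus_sV(D_s)\to R/(G^n)
\]
to be $\varphi_s$ modulo $G^n$ on the summands with $s\in\mathcal P$, and zero on the others. Then $\psi$ kills (R1). By \eqref{eq:key}, it kills (R2) when both or neither of $s,s'$ lie in $\mathcal P$. If $s\in\mathcal P$ and $s'\notin\mathcal P$, then $s'$ is not short, by Lemma~\ref{lem:barrier}(iii). So $k\geq h(s')\geq n$ in \eqref{eq:key}, and $\psi$ kills this element too.

Hence $\psi$ descends to $H$. By Lemma~\ref{lem:barrier}(i) and (ii), $s_{\mathrm{odd}}\in\mathcal P$ and $s_{\mathrm{even}}\notin\mathcal P$. So $\psi(z)=1$, and $G^{n-1}z\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
The case $n=0$ is clear. For $n\geq1$, combine Proposition~\ref{prop:lower}, the inequalities \eqref{eq:chain}, and Lemma~\ref{lem:unknot}.
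\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ss}]
By Theorem~\ref{thm:high}, $C(K_n;\F)$ has a summand \eqref{eq:knight} with $k=n$. The Bar-Natan spectral sequence comes from setting $G=1$, so this summand gives a differential of bidegree $(1,2n)$. Lee's complex over $\Q[t]$ is $C(K_n;\Q)$ with $G=2X$ and $t=X^2$ \cite[Section~3.4]{ILM}. The module $\Q[X]/(X^n)$ has a summand $\Q[t]/(t^{\lceil n/2\rceil})$. On setting $t=1$, this gives a differential of bidegree $(1,4\lceil n/2\rceil)$.
\end{proof}

\begin{remark}
Torsion orders are unbounded even on ribbon knots. The diagram $\overline{c'}c$ is one circle, so $W_n=\overline{c'}\beta c$ is a knot. The $n$ saddles from $c$ to $a$ turn it into $\overline{c'}\beta a$, which is the $(n+1)$-component unlink by Lemma~\ref{lem:unknot}. Thus $W_n$ bounds a ribbon disk with $n$ bands. The proof of Proposition~\ref{prop:lower}, with (R1) omitted, gives $\uu_\F(W_n)\geq n$. Sarkar \cite{Sar} showed that $\uu_\Q$ is at most the number of bands in any ribbon disk. So his bound is attained for every $n$.
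\end{remark}

\section{Replacements of trivial tangles}\label{sec:replace}

In this section, $a$ is the matching $\{(1,2),\dots,(2n-1,2n)\}$, and complexes of tangles are taken over $\Cob^\bullet(2n)$.

\subsection{Endomorphisms of trivial tangles}
\begin{lemma}\label{lem:end}
Every trivial $n$-string tangle with the same end points as $a$ has a diagram $T'$ such that each chain map $[T']\to[T']$ is homotopic to a polynomial in $X_1,\dots,X_{2n}$ over $R$.
\end{lemma}

\begin{proof}
Some orientation-preserving homeomorphism of the ball takes $a$ to the given tangle. The orientation-preserving symmetries of $a$ act transitively on its end points, so we may assume that the first end point is fixed. Mapping classes of the punctured sphere that fix this point are represented by braids on the other $2n-1$ points. So the tangle has a diagram $T'=\alpha a$, where the braid $\alpha$ does not involve the first strand; compare \cite[Section~3.2]{ILM}.

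Stacking with $\alpha$ is an $R$-linear equivalence of the homotopy category of complexes over $\Cob^\bullet(2n)$, with inverse given by $\alpha^{-1}$. Every endomorphism of $[\alpha a]$ is therefore homotopic to one induced from $\End(a)$, that is, to a polynomial in dots placed below $\alpha$. Lemma~\ref{lem:slide} moves these dots to the end points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:replace}}
\begin{proof}
Let $K$ and $J$ differ by replacing $T$ with $T'$. After an isotopy of $S^3$, the ball is standard, $T=a$, and the chosen base point is the first end point. Take a diagram of $T'$ as in Lemma~\ref{lem:end}. Then $K$ and $J$ have diagrams obtained by gluing one and the same outer diagram to $a$ and to $T'$, and $L$ has the diagram $\bar aT'$.

The checkerboard colors alternate around the boundary of the disk. So the values $\chi(1),\dots,\chi(2n)$ at the end points depend only on the orientations there, and they agree for $K$, $J$ and $L$. For a polynomial $P\in R[X_1,\dots,X_{2n}]$, let $\chi(P)\in R$ be its value at $X_i=\chi(i)$.

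Choose $f$, $\gamma$ and $k$ for $L$ as in Proposition~\ref{prop:lee}. By \eqref{eq:hom}, the cycle $f$ is a chain map $a\to[T']$. By Lemma~\ref{lem:dual}, there is a chain map $g\colon[T']\to a$ with $\gamma=\tr(g\circ-)$. Both maps are homogeneous and preserve the homological degree. By Lemma~\ref{lem:end}, there are polynomials $P$ and $Q$ with
\[
g\circ f=P,\qquad f\circ g\simeq Q.
\]

We first compute $\chi(P)$. The function $\chi$ is constant on each arc of $a$. Let $\omega$ be the product, over the $n-1$ unmarked arcs of $a$, of the elements $\omega_v$, where $v$ is the value of $\chi$ on the arc. Regard $\omega$ as a polynomial in the $X_i$. By \eqref{eq:omega}, we have $\chi(\omega)=\pm G^{n-1}$ and $\tr(\omega P)=\chi(P)$. Since the $X_i$ commute with $g$, Proposition~\ref{prop:lee} gives
\[
\chi(P)=\tr(\omega\,g\circ f)=\gamma(\omega f)=\chi(\omega)\gamma(f)=\pm G^{n-1+k}.
\]
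Next, $Qf\simeq f\circ g\circ f=Pf$, so the cycles $Qf$ and $Pf$ are homologous. Applying $\gamma$ gives $\chi(Q)G^k=\chi(P)G^k$, and hence $\chi(Q)=\chi(P)$.

Now glue on the outer diagram. The maps $f$ and $g$ induce homogeneous chain maps $C(K;\Bbbk)\rightleftarrows C(J;\Bbbk)$ that preserve the homological degree. Their composites are homotopic to $P$ and $Q$. Both $K$ and $J$ are knots, so by \eqref{eq:knotdots} these composites are homotopic to $\chi(P)=\chi(Q)=\pm G^{n-1+k}$. Changing the sign of $g$ if necessary, we obtain
\[
\lambda_\Bbbk(K,J)\leq n-1+k.
\]
Proposition~\ref{prop:lee}(ii) gives the two inequalities of the theorem. The statement about the vanishing of $w$ is Lemma~\ref{lem:w}.

It remains to prove sharpness, which is trivial for $n=1$. For $n\geq2$, consider $K_{n-1}$. Its $n-1$ lower clasps lie on its first $n$ bottom arcs, and together with these arcs they form a trivial $n$-string tangle. Removing the clasps is a single $n$-string replacement, which produces the unknot by Lemma~\ref{lem:unknot}. Its link is a connected sum of Hopf links, so $w(L)=0$. By Theorem~\ref{thm:high}, $\lambda_\F(K_{n-1})=\lambda(K_{n-1})=n-1$ for every field $\F$.
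\end{proof}

\subsection{The gap between $\hat u_t$ and $u_q$}
\begin{example}\label{ex:gap}
For $k\geq1$, the knot $T_{3,6k+1}$ is the closure of $(\sigma_1\sigma_2)^{6k+1}$. Deleting $(\sigma_1\sigma_2)^{6k}$ is a $3$-string replacement that unknots it. The link of this replacement is the mirror image of $T_{3,6k}$, so $\hat u_t(T_{3,6k+1})\leq2$ by Lemma~\ref{lem:w}.

To bound $u_q$ from below, let $\nu=s_\Q+\sig$ be the sum of the Rasmussen invariant and the signature, with signs chosen so that $\nu$ vanishes on alternating knots \cite{Ras}. It is additive, and it changes by at most $4$ along a cobordism of genus one.

Suppose that $K$ and $J$ differ by a non-trivial proper rational replacement. Its link $L$ is a non-split alternating link with two components. Join the two arcs of $a$ in $K$ to the two arcs of $\bar a$ in $L$ by oriented saddles. The first saddle forms $K\#L$, and the second turns $K\#L$ into $J$. Smoothing a crossing between the components of $L$ gives an alternating knot $L'$. So $K\#L'$ and $J$ are related by two oriented saddles, and $|\nu(K)-\nu(J)|\leq4$.

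The knot $T_{3,6k+1}$ has $s_\Q=12k$ and $\sig=-8k$, so $\nu=4k$. Therefore $u_q(T_{3,6k+1})\geq k$.
\end{example}

\end{document}
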